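\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lf}{\mathcal{L}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Which Singularities Change the Foliations of Isoenergy Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radnovi\'c and Rom-Kedar stated that, in a generic integrable system with two degrees of freedom, the Liouville class of the isoenergy surfaces changes exactly at the essential critical points of the bifurcation set. We show that this statement has exceptions, and we prove a sharp version with no bound on the complexity of the singular leaves. A non-degenerate, non-splitting leaf with fixed points changes the class unless it is a focus-focus or center-center leaf whose vanishing cycle is carried to the meridian of an elliptic orbit. In that case the class is preserved, and the phase space contains a sphere of self-intersection $-1$. In particular, saddle-saddle leaves of any complexity always change the class. At a crossing of bifurcation curves the class may be preserved, but it changes once the periodic orbits are labelled. Finally, in a cotangent bundle, the region between two equivalent levels has Euler characteristic zero, whatever singularities it contains.
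\end{abstract}

\maketitle

\section{Introduction}

Smale \cite{Sm} proposed to study a mechanical system with symmetry through the bifurcation set of its energy-momentum map, since the invariant manifolds can change only there. For integrable systems with two degrees of freedom there is a natural converse question: does every singularity of the bifurcation set leave a trace on the isoenergy surfaces?

\smallskip

The work of Fomenko and Zieschang \cite{FZ,BF} makes the question precise. They classified the Liouville foliations of regular isoenergy surfaces by marked graphs. Bolsinov \cite{Bol} showed that the marked graph can change only at singular points of the bifurcation set. The neighborhoods of leaves with fixed points were described by Lerman and Umanskii \cite{LU}, Bolsinov \cite{Bol}, Matveev \cite{Mat} and, for arbitrary complexity, Zung \cite{Z}.

\smallskip

Radnovi\'c and Rom-Kedar \cite{RR} singled out the \emph{essential} singular points of the bifurcation set. Their Singularities and Foliations Theorem asserts that the Liouville class changes precisely at these points, provided each leaf contains at most two critical circles or one fixed point. Their proof compares the graphs near the singular leaf. It does not exclude that the marks remain the same, or that an equivalence permutes the critical circles, and both things can happen. In Section~\ref{sec:examples} we give two analytic systems which satisfy all the assumptions of \cite{RR} and have equivalent surfaces on the two sides of an essential critical value, contrary to Propositions 1 and 4 of that paper.

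\smallskip

Later work concerns the topology of the levels. Knauf and Martynchuk \cite{KM} proved that it changes at a single Morse critical point whose index is not half the dimension. They treated the middle index for Hamiltonians of mechanical type. Martynchuk, Broer and Efstathiou \cite{MBE}, following Takens, related focus-focus points of circle-invariant systems to jumps of a Chern number and of the Fomenko--Zieschang $n$-mark. For a general integrable system the difficult fixed points are those of index $2$: focus-focus, saddle-saddle and indefinite center-center points.

\smallskip

Here we settle all three cases, on any symplectic four-manifold and for any complexity. The first and the third produce an explicit class of exceptions, modelled on symplectic blow-ups. The saddle-saddle case produces none. This is the hardest part, because an equivalence may move the bifurcating part of the graph to a different place. We exclude this by following the edges under iteration of the equivalence and finding a contradiction in the homology of one atom.

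\smallskip

Section~\ref{sec:setup} contains the assumptions and the known facts that we use. The main theorem is stated in Section~\ref{sec:thm}. It rests on the propositions of Section~\ref{sec:changes}, where we also compare distant energy levels. Examples and concluding remarks follow. The Appendix determines the effect of a Dehn twist on a Liouville foliation.

\section{The Structure of the Integrable System}\label{sec:setup}

Let $H,K$ be Poisson commuting, almost everywhere independent functions on a symplectic four-manifold $\M$. Put $\mu=(H,K)$ and $\Q_h=H^{-1}(h)$. A \emph{leaf} is a connected component of a fibre of $\mu$. Its \emph{rank} is the least rank of $d\mu$ on it, and its \emph{complexity} is the number of orbits of that rank. Non-degeneracy has its usual meaning \cite{BF,RR}.

\subsection{Essential Leaves}

\begin{assumption}\label{as:1}
$H$ and $K$ are smooth, and $H$ is a proper map to an interval.
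\end{assumption}

The \emph{local bifurcation set} of a leaf $\Lf$ is the germ at $\mu(\Lf)$ of the set of critical values of $\mu$ on a small saturated neighborhood of $\Lf$. As in \cite{RR}, a singular leaf is \emph{essential} if this germ is not the graph of a smooth function $k=\kappa(h)$. A non-degenerate leaf of rank $1$ which is not essential will be called \emph{ordinary}.

\begin{assumption}\label{as:2}
Every singular leaf is essential or ordinary. Distinct essential leaves have distinct energies, and these energies form a discrete set.
\end{assumption}

If all singular leaves in $\Q_h$ are ordinary, then $\Q_h$ is a closed three-manifold, oriented as the boundary of $\{H\le h\}$. On it, $K$ is a Morse--Bott function whose critical set consists of circles, oriented by the flow of $H$.

A \emph{Liouville equivalence} of two such surfaces is a diffeomorphism that maps leaves to leaves and preserves the orientations of the surface and of the critical circles. This is the convention under which the Fomenko--Zieschang marks, used in \cite{RR}, are complete invariants \cite[Ch.~4]{BF}. The obstructions in the proof of our main theorem apply to homeomorphisms as well.

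Given $h_c$, we write $\Q_\pm=\Q_{h_c\pm\varepsilon}$ for small $\varepsilon>0$. An equivalence $\Q_-\to\Q_+$ is \emph{labelled} if every critical circle that continues through the level $h_c$, in a family of non-degenerate critical circles, is mapped to its continuation.

\begin{assumption}\label{as:3}
Each essential leaf is of one of the following kinds.
\begin{itemize}
\item A \emph{birth leaf}: $\Q_-$ and $\Q_+$ have different numbers of critical circles.
\item A \emph{crossing leaf}: it is non-degenerate of rank $1$, and it contains two circles, joined by a separatrix, whose bifurcation curves are graphs of continuous functions $k_1(h),k_2(h)$ with $k_1-k_2$ changing sign at $h_c$.
\item A non-degenerate leaf of rank $0$ which is \emph{non-splitting}: its local bifurcation set is that of a small neighborhood of any of its fixed points.
\end{itemize}
\end{assumption}

All bifurcations listed in \cite{RR} are covered. Folds and the parabolic bifurcations are births. A transversal intersection is a crossing, or a birth if one of the curves folds. A leaf with one fixed point and no closed one-dimensional orbit is non-splitting. We do not require analyticity, non-resonance, transversality or a bound on the complexity.

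\subsection{Fomenko Graphs}\label{sec:graphs}

The graph $\Gamma$ of $\Q_h$ has a vertex for each singular leaf and an edge for each family of tori. Edges are directed by the growth of $K$, so there are no directed cycles. A small saturated neighborhood $N_v$ of the leaf $v$ is an \emph{atom}. It is either \emph{elliptic} (a solid torus) or a \emph{saddle}.

Let $x,\bar x$ be the two ends of an edge $e$. Denote by $\langle\ ,\ \rangle_x$ the intersection form on a torus of $e$, oriented as the boundary of the atom at $x$. Then $\langle\ ,\ \rangle_{\bar x}=-\langle\ ,\ \rangle_x$.

A saddle atom carries a locally free circle action whose orbits lie in the leaves and include the critical circles \cite[Ch.~3]{BF}. On the singular leaf its generator is a constant linear combination of $X_H$ and $X_K$, and $X_K=\kappa'(h)X_H$ on every critical circle. Hence the orbits can be oriented to agree with the flow on all these circles. For an end $x$ at a saddle atom, let $\lambda_x$ be the class of an orbit on the torus. For an end at an elliptic atom, let $\lambda_x$ be the meridian, oriented so that $\langle\lambda_x,c\rangle_x=1$ for longitudes $c$ directed as the core. Equivalences preserve these primitive classes \cite[Ch.~4]{BF}, and therefore also the integers
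\[
d(e)=\langle\lambda_x,\lambda_{\bar x}\rangle_x=\langle\lambda_{\bar x},\lambda_x\rangle_{\bar x}.
\]
The edges with $d=0$ are those with mark $r=\infty$. A \emph{cluster} is a connected component of the graph left after deleting all edges with $d\ne0$. It is \emph{capped} if it contains an elliptic vertex.

A \emph{section} of a saddle atom $N_v$ is a choice of rational classes $\sigma_x$, one for each end at $v$, such that $\langle\lambda_x,\sigma_x\rangle_x=1$ and $\sum_x\sigma_x=0$ in $H_1(N_v;\mathbf Q)$. If a relative $2$-cycle has non-zero intersection number with the orbits, then its normalized boundary is a section. Such cycles exist, since $N_v$ is a Seifert manifold with boundary over an orientable base. So the orbit has infinite order in $H_1(N_v)$, and any two sections satisfy
\begin{equation}\label{eq:section}
\sigma'_x=\sigma_x+\ell_x\lambda_x,\qquad \sum_x\ell_x=0.
\end{equation}

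The ends at a saddle vertex fall into two \emph{sides}, upper and lower. Each separatrix adjoins one end from each side, and these adjacencies connect all the ends. Hence equivalences preserve the partition into sides. On each connected component they either preserve or reverse the directions of all edges. In particular, they map monotone paths to monotone paths.

\subsection{Leaves with Fixed Points}\label{sec:rank0}

Let $\Lf$ be essential, with $\mu(\Lf)=(h_c,k_c)$. Let $V$ be the component containing $\Lf$ of
\[
\{|H-h_c|\le\varepsilon,\ |K-k_c|\le\eta\}.
\]
Here $\eta$ is small, $k_c\pm\eta$ are regular values of $K$ on $\Q_{h_c}$, and $\varepsilon\ll\eta$.

For a non-degenerate, non-splitting leaf of rank $0$ and complexity $m$, one of the following descriptions holds. See \cite{El,Mat,Z} and \cite[Ch.~9]{BF}, or the summary in \cite{KO}.

\begin{itemize}
\item \emph{Center-center.} The leaf is a point. In symplectic coordinates $z_j=\sqrt{2I_j}\,e^{i\varphi_j}$, the map $\mu$ is $(I_1,I_2)$ followed by a local diffeomorphism. The local bifurcation set consists of two rays.
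\item \emph{Center-saddle.} The hyperbolic circles in $V$ lie over a single ray.
\item \emph{Focus-focus.} $V\setminus\Lf$ is a torus bundle over the punctured rectangle. Its monodromy is the $m$-th power of the Dehn twist along the vanishing cycle $\nu$.
\item \emph{Saddle-saddle.} The local bifurcation set consists of two transversal curves. The foliation near $\Lf$ is homeomorphic to $(F_1\times F_2)/G$, and the two curves correspond to $f=0$ and $g=0$. Here $F_1,F_2$ are connected orientable surfaces, foliated by the levels of Morse functions $f,g$. The critical points are saddles and lie on the zero levels, which are connected. The finite group $G$ acts freely and componentwise, preserving $f$, $g$ and the orientations of both factors.
\end{itemize}

By Assumption~\ref{as:2}, $H$ has non-zero derivative along each open ray. So each ray lies on one side of the line $H=h_c$.

We call $\Lf$ a \emph{twist leaf} if it is of focus-focus type, or of center-center type with its two rays on opposite sides. In the latter case the \emph{vanishing cycle} is $\nu=c_1-c_2$, where $c_j$ is the cycle of the angle $\varphi_j$. In both cases the tori of $\Q_-\cap V$ belong to one edge $e$. A twist leaf is \emph{exceptional} if
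\begin{equation}\label{eq:exc}
\nu=\pm\lambda_x\ \text{ for an end $x$ of $e$ whose vertex lies in a capped cluster.}
\end{equation}

\section{The Sharp Singularities and Foliations Theorem}\label{sec:thm}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:1}--\ref{as:3} hold, and let $h_c$ be an energy level.
\begin{itemize}
\item[(a)] If the level contains no essential leaf, or an exceptional one, then there is a labelled Liouville equivalence $\Q_-\to\Q_+$.
\item[(b)] If it contains a birth leaf, or a leaf of rank $0$ that is not exceptional, then there is no Liouville equivalence $\Q_-\to\Q_+$, labelled or not.
\item[(c)] If it contains a crossing leaf, then there is no labelled Liouville equivalence $\Q_-\to\Q_+$.
\end{itemize}
Thus the labelled Liouville class changes at $h_c$ if and only if this level contains an essential leaf that is not exceptional.
\end{theorem}

\begin{proof}
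Part (a) follows from Lemma~\ref{lem:cont} and Proposition~\ref{prop:twist}. Part (c) is Proposition~\ref{prop:cross}.

In (b), births are immediate. By Lemma~\ref{lem:cont}, the critical circles of $\Q_-$ and $\Q_+$ outside $V$ correspond to each other. So a center-saddle leaf changes the number of hyperbolic circles, and a center-center point with both rays on one side changes the number of elliptic circles. The remaining leaves of rank $0$ are twist leaves and saddle-saddle leaves. They are treated in Propositions~\ref{prop:twist} and~\ref{prop:saddle}.
\end{proof}

Section~\ref{sec:examples} shows that exceptional leaves exist and that the word ``labelled'' cannot be dropped from (c). Proposition~\ref{prop:sphere} gives the following consequence.

\begin{corollary}\label{cor:even}
Suppose in addition that no class in $H_2(\M;\mathbf Z)$ has self-intersection $-1$. Then every leaf of rank $0$ changes the Liouville class, and every essential leaf changes the labelled class.
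\end{corollary}

This applies to $\mathbf R^4$, to cotangent bundles of surfaces, and to the generic coadjoint orbits of $e(3)$ and $so(4)$, since their intersection forms are even.

\section{Changes of Liouville Foliations near Essential Leaves}\label{sec:changes}

\subsection{Behavior away from Essential Leaves}

The next lemma is a local form of the known implication \cite{Bol,RR}.

\begin{lemma}\label{lem:cont}
If $\Q_{h_c}$ contains no essential leaf, there is a labelled equivalence $\Q_-\to\Q_+$. Otherwise there is such an equivalence between the parts of $\Q_\pm$ outside $V$.
\end{lemma}

\begin{proof}
Near an ordinary leaf with bifurcation curve $k=\kappa(h)$ there is a vector field $Y$ with $YH=1$ and $Y(K-\kappa(H))=0$. It exists locally, by the Morse lemma with parameters at the critical points, and local solutions can be patched because the conditions are affine. Near a regular leaf we do the same with constant $\kappa$.

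Patch these fields by a partition of unity consisting locally of functions of $\mu$, keeping $YK=0$ near the tori $K=k_c\pm\eta$ that bound $V$. Then $YH=1$, and near each leaf $YK$ is a function of $\mu$. The flow of $Y$ therefore maps leaves to leaves and critical circles to their continuations. It preserves the orientations by continuity.
\end{proof}

We call this identification the \emph{continuation}.

\subsection{Behavior near Crossing Leaves}

\begin{proposition}\label{prop:cross}
At a crossing leaf there is no labelled equivalence $\Q_-\to\Q_+$.
\end{proposition}

\begin{proof}
Let $\gamma_1(h),\gamma_2(h)$ be the two families of circles, numbered so that $k_1<k_2$ on $\Q_-$. Take an arc in the separatrix that joins them at $h_c$, with endpoints close to the two circles. By the Morse lemma with parameters, the endpoints deform to points on the leaves of $\gamma_1(h)$ and $\gamma_2(h)$. Along the arc $d\mu$ has rank $2$, so near the arc $\mu$ is the projection of a product. Hence $\Q_-$ contains a path from $\gamma_1$ to $\gamma_2$ on which $K$ does not decrease.

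Suppose $\phi$ is a labelled equivalence. The minimum of $K$ on the component of $\Q_-$ containing this path is attained on an elliptic circle. This circle lies outside $V$, because all circles in $V$ are hyperbolic. So $\phi$ maps it to its continuation, which is again a local minimum. Therefore $\phi$ preserves the directions of the edges in this component. The image of our path then gives $k_1\le k_2$ on $\Q_+$, a contradiction.
\end{proof}

\subsection{Behavior near Twist Leaves}

\begin{proposition}\label{prop:twist}
At a twist leaf, $\Q_-$ and $\Q_+$ are Liouville equivalent if and only if the leaf is exceptional. The equivalence can then be chosen labelled.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:twist} of the Appendix, it suffices to show that $\Q_+$ is obtained from $\Q_-$ by cutting along a torus of $e$ and regluing with a non-zero power of the Dehn twist along $\nu$. For a focus-focus leaf this follows from Lemma~\ref{lem:cont} and the monodromy around the rectangle.

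For a center-center point, number the actions so that the ray $I_2=0$ lies in $H>h_c$. The sets $\Q_\pm\cap V$ are elliptic atoms, whose boundaries are identified by continuation. The core of $\Q_+\cap V$ is directed as $c_1$, since $\partial H/\partial I_1>0$ on it. The core of $\Q_-\cap V$ is directed as $-c_2$, since $\partial H/\partial I_2<0$ on it.

Let $x$ be the end at these atoms and put $s=\langle c_1,c_2\rangle_x=\pm1$. The oriented meridians are $\lambda^-=-sc_1$ and $\lambda^+=-sc_2$. Since $\langle\nu,\lambda^-\rangle_x=-1$,
\[
\lambda^+=\lambda^--s\langle\nu,\lambda^-\rangle_x\,\nu .
\]
The way an elliptic atom is attached is determined, up to equivalence, by its oriented meridian. So the two surfaces differ by one Dehn twist along $\nu$.
\end{proof}

The parallel between the two cases reflects the nodal trade of almost toric geometry \cite{Sy,LS}. The next statement relates exceptional leaves to blow-ups.

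\begin{proposition}\label{prop:sphere}
If the leaf is exceptional, then $H^{-1}[h_c-\varepsilon,h_c+\varepsilon]$ contains a sphere of self-intersection $-1$.
\end{proposition}

\begin{proof}
Among all ends $x$ as in \eqref{eq:exc}, and all chains of edges with $d=0$ from the vertex of $x$ to an elliptic vertex, choose a shortest chain. It does not contain $e$. In the center-center case $x$ is the end outside $V$, because $\nu\ne\pm\lambda^-$.

Let $T$ be the boundary torus of $\Q_-\cap V$ that faces $x$. A curve of class $\nu$ on $T$ bounds an embedded disc $\Delta\subset\Q_-$ outside $V$. This disc consists of annuli along the edges, annuli of orbits across the saddle atoms, and a meridian disc. A push-off of $\partial\Delta$ within $T$ extends to a push-off of $\Delta$ within $\Q_-$, disjoint from $\Delta$.

The same curve bounds a vanishing disc $\Delta'\subset V$ through a fixed point. Relative to the framing given by $T$, this disc has self-intersection $-1$. For a focus-focus point this is the usual framing of a vanishing cycle \cite{Sy}. For a center-center point, take for $\Delta'$ the set $\{\varphi_1+\varphi_2=0\}$ over an arc in the rectangle. Near the origin we may take it to be a plane $z_2=c\bar z_1$. Its push-off $\{\varphi_1+\varphi_2=t\}$ meets it only at the origin, and the intersection is negative because $z\mapsto c(e^{it}-1)\bar z$ reverses orientation. The required sphere is $\Delta\cup\Delta'$.
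\end{proof}

\subsection{Behavior near Saddle-Saddle Leaves}

\begin{proposition}\label{prop:saddle}
At a non-splitting saddle-saddle leaf of any complexity, $\Q_-$ and $\Q_+$ are not Liouville equivalent.
\end{proposition}

\begin{proof}
Let $\Gamma_\pm$ be the graphs of $\Q_\pm$. Call the set of vertices lying in $V$ the \emph{block}. An edge meeting $V$ is \emph{entering} if it reaches the block from below, \emph{leaving} if it goes up from the block, and \emph{inner} if it joins two block vertices. Continuation identifies the vertices outside the block, and the non-inner edges, of $\Gamma_-$ with those of $\Gamma_+$.

The tori in $V$ are the images of products $\alpha\times\beta$ of level circles of $f$ and $g$. The atoms in $V$ are the images of $F_1\times\beta$ and $\alpha\times F_2$. Since $F_1$ and $F_2$ are connected, we have:
\begin{itemize}
\item[$(*)$] if the line $H=h$ meets both bifurcation curves, then every entering edge is joined to every leaving edge by a monotone path through the block.
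\end{itemize}

Define the \emph{depth} of an end $x$ of an edge as the largest number of vertices on a monotone path that starts in this edge and goes out through $x$. Equivalences preserve depth. Let $P$ be the largest depth of the outer end of an entering edge, and $R$ the largest depth of the outer end of a leaving edge. These numbers are the same for $\Gamma_-$ and $\Gamma_+$.

At least one of the two curves has its rays on opposite sides of $H=h_c$. Suppose first that three rays lie on one side and one on the other. Count the monotone paths with exactly $P+R+3$ vertices. Those avoiding the block are the same in both graphs. Those meeting the block exist on the side with three rays, by $(*)$, and do not exist on the other side. Hence the surfaces are not equivalent.

From now on two rays lie on each side. The block then consists of a layer of \emph{lower} vertices and a layer of \emph{upper} vertices. Replacing $K$ by $-K$ if necessary, we assume $R\ge P$.

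\smallskip

\emph{Step 1. The classes on the tori.}
Choose the signs of $f$ and $g$ so that $H$ increases with $f$ along the curve $g=0$, and with $g$ along the curve $f=0$. Name the factors so that the entering edges lie in the sector $f<0<g$.

For a saddle $y\in F_2$, the image of $F_1\times\{y\}$ is an immersed invariant symplectic surface, on which $H$ is an increasing function of $f$. So the flow orients all circles $\alpha$ as boundaries of sublevel sets of $f$, for one orientation of $F_1$. The same holds for the circles $\beta$.

On each torus in $V$, let $a$ and $b$ be the primitive classes in the directions of $\alpha$ and $\beta$ so oriented. Write $u\cdot u'$ for the intersection form at the lower end of an edge. Since the tori $\alpha\times\beta$ are coherently oriented fibres of $(f,g)$, the number $a\cdot b$ has the same sign on all tori. Reversing the orientations of both $\Q_\pm$ if necessary, we assume $a\cdot b>0$.

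The classes $\lambda$ at the block vertices, and hence the signs of $d$, are as follows.
\[
\begin{array}{c|ccc}
 &\text{lower vertices}&\text{upper vertices}&\text{inner edges}\\ \hline
\Gamma_-&a&b&d>0\\
\Gamma_+&b&a&d<0
\end{array}
\]
The surfaces $F_1\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times F_2$ give sections of the upper atoms:
\begin{equation}\label{eq:upper}
\sigma_x=\frac{a}{\langle b,a\rangle_x}\ \text{ in }\Gamma_-,\qquad
\sigma_x=\frac{b}{\langle a,b\rangle_x}\ \text{ in }\Gamma_+ .
\end{equation}

A monotone path passes through the block at most once. So $(*)$ shows that continuation preserves the depths of the ends of all non-inner edges. In both graphs, the ends attached to the block have these depths:
\[
\begin{array}{l|l}
\text{end of an entering edge}&R+2\\
\text{end of a leaving edge}&P+2\\
\text{lower end of an inner edge}&\le P+1\\
\text{upper end of an inner edge}&\le R+1,\ \text{with equality for some edge.}
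\end{array}
\]

\smallskip

\emph{Step 2. Following the edges.}
Suppose $\phi:\Q_+\to\Q_-$ is an equivalence. We \emph{follow} an edge or a vertex of $\Gamma_+$ by applying $\phi$ and the continuation $\Gamma_-\to\Gamma_+$ alternately, for as long as possible. Both maps are injective, and the inner edges and block vertices of $\Gamma_+$ are not values of the continuation. Therefore an inner edge of $\Gamma_+$ arrives after finitely many steps at an inner edge of $\Gamma_-$. Likewise a block vertex $v$ of $\Gamma_+$ arrives at a block vertex $\Psi(v)$ of $\Gamma_-$, and $\Psi$ is a bijection between the two blocks.

This process preserves the depths and the forms $\langle\ ,\ \rangle_x$. It also preserves the class $\lambda_x$, except when continuation is applied while the end $x$ is attached to the block. That can happen only if $x$ has depth $P+2$ or $R+2$.

An inner edge of $\Gamma_+$ starts with $d<0$ and finishes with $d>0$. So one of its ends has depth $P+2$ or $R+2$. As $R\ge P$, the table leaves one possibility: its upper end has depth $P+2$. This holds for every inner edge of $\Gamma_+$, whence
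\[
R=P+1 .
\]
In particular, the classes at the lower ends of inner edges, and at the outer ends of leaving edges, are never altered by the process, since these ends have depth at most $P+1$.

\smallskip

\emph{Step 3. The upper vertices turn over.}
Within the block, ends of depth $R+2$ occur at all lower vertices and only there. Hence $\Psi$ maps lower vertices onto lower vertices, and upper vertices onto upper vertices.

Let $v$ be an upper vertex of $\Gamma_+$ and $w=\Psi(v)$. Following $v$ gives an equivalence of atoms $N_v\to N_w$. It carries the edges at $v$ to the edges at $w$ without altering the class at either end, and so without altering $d$. An inner edge at $v$ has $d<0$, so its image is not inner, and must be leaving. Since sides are preserved, the inner edges at $v$ go onto the leaving edges at $w$, and the leaving edges at $v$ go onto the inner edges at $w$.

Now take any leaving edge, and write the class at its outer end as $u=pa+qb$ with rational $p,q$. As an edge of $\Gamma_-$ it is the image of an inner edge of $\Gamma_+$, so $b\cdot u<0$. As an edge of $\Gamma_+$ it is carried to an inner edge of $\Gamma_-$, so $a\cdot u>0$. Thus
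\[
p>0,\qquad q>0\qquad\text{for every leaving edge.}
\]

\smallskip

\emph{Step 4. Comparing two sections.}
Let $\sigma$ be the section \eqref{eq:upper} of $N_w$, and let $\sigma'$ be the image of the section \eqref{eq:upper} of $N_v$.

Let $x$ be the end at $w$ of a leaving edge. This edge comes from an inner edge at $v$, whose classes $a,b$ are sent to $b,u$. Therefore
\[
\sigma'_x=\frac{u}{\langle b,u\rangle_x}=\sigma_x+\frac{q}{p\,\langle b,a\rangle_x}\,b,
\qquad \langle b,a\rangle_x=b\cdot a<0 .
\]

Let $x$ be the end at $w$ of an inner edge. This edge comes from a leaving edge at $v$, whose classes $a$ and $u=pa+qb$ are sent to $b$ and $a$. The class $b$ of that leaving edge is then sent to $(a-pb)/q$. Therefore
\[
\sigma'_x=\frac{a-pb}{\langle b,a\rangle_x}=\sigma_x-\frac{p}{\langle b,a\rangle_x}\,b,
\qquad \langle b,a\rangle_x=a\cdot b>0 .
\]

At every end, $\sigma'_x-\sigma_x$ is a negative multiple of $\lambda_x=b$. This contradicts \eqref{eq:section}.
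\end{proof}

\subsection{Distant Energy Levels}

The following result needs neither Assumption~\ref{as:2} nor Assumption~\ref{as:3}. It allows splitting, degenerate and simultaneous singularities. The method is the one behind Gompf's invariant of plane fields \cite{Go}. For the related fact that the critical circles determine the Euler class, see \cite{GHS}.

\begin{theorem}\label{thm:euler}
Let Assumption~\ref{as:1} hold. Let $h_1<h_2$ be levels on which all singular leaves are ordinary, and put $W=H^{-1}[h_1,h_2]$. If $\Q_{h_1}$ and $\Q_{h_2}$ are Liouville equivalent, then
\[
\chi(W)+\sign W\equiv0\pmod 4 .
\]
If moreover $c_1(\M)$ is torsion, then $\chi(W)=12j$ and $\sign W=-8j$ for an integer $j$. If $\M$ is the cotangent bundle of a surface, possibly with a magnetic term, then $\chi(W)=0$.
\end{theorem}

\begin{proof}
Let $\phi:\Q_{h_1}\to\Q_{h_2}$ be an equivalence. On $\Q_{h_2}$ consider $X=X_H$, $X'=\phi_*X_H$, and the gradient $\nabla K$ of the restriction of $K$. The fields $X$ and $X'$ do not vanish, are orthogonal to $\nabla K$, and are positively proportional where $\nabla K=0$. Hence, for $0\le t\le1$, the fields
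\[
X+t\nabla K,\qquad (1-t)X+tX'+\nabla K,\qquad X'+(1-t)\nabla K
\]
do not vanish. They form a homotopy from $X$ to $X'$.

Close up $W$ by $\phi$, inserting a collar, to get a closed oriented manifold $Z$. Along an oriented hypersurface, an orthogonal almost complex structure inducing the given orientation is determined by the image of the unit normal. For a structure compatible with the symplectic form, this image is the direction of $X_H$. So the homotopy above extends the almost complex structure of $W$ to $Z$.

We have $\chi(Z)=\chi(W)$ and, by Novikov additivity, $\sign Z=\sign W$. Every closed almost complex four-manifold satisfies
\[
c_1^2=2\chi+3\sign,\qquad c_1^2\equiv\sign\pmod 8,
\]
see \cite[Ch.~1]{GS}. This gives the congruence.

If $c_1(\M)$ is torsion, the real class $c_1(Z)$ is represented by a form supported in the collar. It has two representatives supported in disjoint subcollars, so $c_1^2=0$. Thus $2\chi(W)+3\sign W=0$, and with the congruence this gives the second claim.

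In a cotangent bundle the vertical distribution is Lagrangian, so $2c_1=0$. Also $|\sign W|\le b_2(\M)\le1$, whence $j=0$.
\end{proof}

Suppose that the critical set of $H$ in $W$ consists of Morse points and Morse--Bott circles. The circles contribute nothing to $\chi(W)$, and the points of odd index are exactly the center-saddles. So, between two equivalent levels in a cotangent bundle, exactly half of the isolated equilibria are center-saddles.

\section{Examples}\label{sec:examples}

Both systems below are analytic and satisfy Assumptions 1--6 of \cite{RR}.

\subsection{An Exceptional Center-Center Point}

Let $\M$ be the blow-up of $\mathbf C^2$ with moment polygon
\[
I_1\ge0,\qquad I_2\ge0,\qquad I_1+I_2\ge1,
\]
and let $H=I_1+\sqrt2\,I_2$, $K=I_1$. The Hamiltonian is proper and non-resonant. The essential leaves are the two center-center points over the vertices, at energies $1$ and $\sqrt2$.

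At the vertex $(0,1)$ the local actions are $J_1=I_1+I_2-1$ and $J_2=I_1$, and
\[
H=\sqrt2+\sqrt2\,J_1-(\sqrt2-1)J_2 .
\]
So this is a twist leaf. Its vanishing cycle is an orbit of $J_1-J_2=I_2-1$. This is the meridian of the elliptic circle over the side $I_2=0$, at the other end of the only edge. The leaf is therefore exceptional, and all surfaces $\Q_h$ with $h>1$, $h\ne\sqrt2$, are Liouville equivalent. Each is a three-sphere foliated by the tori around a Hopf link.

\subsection{A Crossing That Preserves the Unlabelled Class}

On $\mathbf S^2\times T^*\mathbf S^1$, with coordinates $x^2+y^2+z^2=1$ and $(I,\theta)$, put
\[
K=x^2-y^2+Iz,\qquad H=Ie^K,\qquad \M=\{|I|<1,\ |H|<e^{-2}/2\}.
\]
Then $|I|<1/2$ on $\M$, and $H$ is a proper map to its range. The critical circles are non-degenerate. The elliptic ones have $K=\pm(1+I^2/4)$, and the hyperbolic ones lie over the poles, with $K=\pm I$. All four curves are smooth graphs over $H$. The only essential leaf is $\{I=K=0\}$. It has complexity $2$, and the two hyperbolic curves cross transversally there.

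We have $e^{-K}X_H=X_I+IX_K$, and along this field $\dot\theta=1+Iz>1/2$. For $I\ne0$ the period of the motion on the sphere tends to infinity at the separatrices. So the rotation number is non-constant on every family of tori, and by analyticity the system is non-resonant.

The involution
\[
(x,y,z,I,\theta)\mapsto(x,-y,-z,-I,\theta)
\]
preserves $K$, and it reverses both the sign of $H$ and the orientation of $\M$. It therefore maps $\Q_{-h}$ to $\Q_h$, preserving the leaves and the orientation. It also preserves the directions of the critical circles, since $\dot\theta>0$ on all of them. So it is a Liouville equivalence. It exchanges the two hyperbolic families, in agreement with Proposition~\ref{prop:cross}.

\section{Conclusions}

For non-degenerate, non-splitting leaves with fixed points, Theorem~\ref{thm:main} decides in every complexity whether the Liouville class changes. The answer can be read from the type of the leaf, its vanishing cycle and the marked graph on one side. By Corollary~\ref{cor:even}, the exceptions do not occur in the usual phase spaces of mechanics.

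\smallskip

For crossing leaves the correct general statement concerns labelled circles, which the figures of \cite{RR} already distinguish by different symbols. We do not determine which crossings preserve the unlabelled class. For splitting leaves of rank $0$, and for several essential leaves on one level, we have only the obstruction of Theorem~\ref{thm:euler}.

\section*{Appendix: Twists of Liouville Foliations}

We use two numerical invariants. They are sums of the Fomenko--Zieschang marks written in homological form; compare \cite{To} and \cite[Ch.~4]{BF}. The first is $D=\sum_e d(e)$.

To define the second, choose a section of every saddle atom. Let $x$ be an end at a vertex of an uncapped cluster, and let $e$ be its edge.
\begin{itemize}
\item If $d(e)\ne0$, define $t_x$ by $\lambda_{\bar x}=d(e)(\sigma_x+t_x\lambda_x)$.
\item If $d(e)=0$, then $\lambda_{\bar x}=\delta\lambda_x$ with $\delta=\pm1$. Define $t_e$ by $-\delta\sigma_{\bar x}=\sigma_x+t_e\lambda_x$. Exchanging $x$ and $\bar x$ gives the same number.
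\end{itemize}
Let $E$ be the sum of all these $t_x$ and $t_e$. A change of sections \eqref{eq:section} subtracts $\ell_x$ from $t_x$, and $\ell_x+\ell_{\bar x}$ from $t_e$. So it leaves $E$ unchanged. Hence $D$ and $E$ are invariants of Liouville equivalence.

\begin{lemma}\label{lem:twist}
Let $\Q'$ be obtained from $\Q$ by cutting along a torus of an edge $e$ and regluing with a non-zero power of the Dehn twist along a primitive class $\nu$. Then $\Q'$ is Liouville equivalent to $\Q$ if and only if \eqref{eq:exc} holds. In that case the equivalence can be chosen to map every critical circle to itself.
\end{lemma}

\begin{proof}
Let $x,\bar x$ be the ends of $e$. The regluing keeps the classes at $x$ and replaces those at $\bar x$ by their images under
\[
\tau(c)=c+n\langle\nu,c\rangle_x\,\nu,\qquad n\ne0 .
\]
Therefore
\[
D(\Q')-D(\Q)=n\,\langle\nu,\lambda_{\bar x}\rangle_x\,\langle\lambda_x,\nu\rangle_x .
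\]
If the surfaces are equivalent, then $\nu=\pm\lambda_x$ or $\nu=\pm\lambda_{\bar x}$. By symmetry we may assume the former. Then all the numbers $d$, and so the clusters, are unchanged.

Suppose that the cluster at $x$ is not capped. If $d(e)\ne0$, then $\tau\lambda_{\bar x}=\lambda_{\bar x}+n\,d(e)\lambda_x$, so $t_x$ increases by $n$. The number $t_{\bar x}$, if defined, is unchanged because $\tau\lambda_x=\lambda_x$. If $d(e)=0$, then $\tau(\sigma_x+t_e\lambda_x)=\sigma_x+(t_e+n)\lambda_x$, so $t_e$ increases by $n$. In both cases $E(\Q')=E(\Q)+n$, a contradiction. Thus \eqref{eq:exc} is necessary.

Conversely, assume \eqref{eq:exc}, and take a shortest chain to an elliptic vertex, as in the proof of Proposition~\ref{prop:sphere}. Let $T,T'$ be two boundary tori of a saddle atom $N_v$. Since $N_v/\mathbf S^1$ is an oriented surface, there is an invariant smooth map $\rho:N_v\to\mathbf S^1$ with degrees $n$ and $-n$ on the boundary circles under $T$ and $T'$, and equal to $1$ on the other boundary tori.

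The map $\xi\mapsto\rho(\xi)\cdot\xi$ is a self-equivalence of $N_v$ which preserves each critical circle. It twists $T$ and $T'$ along the orbits. So a twist along the orbit class at $T$ can be exchanged for one at $T'$. Across an edge with $d=0$, this is again a twist along the class $\lambda$ of the next atom.

In this way the twist moves along the chain until it becomes a twist along the meridian of an elliptic atom. There it extends to the self-equivalence $(z,\theta)\mapsto(e^{\pm in\theta}z,\theta)$ of the solid torus, and so can be removed. Isotopic gluing maps give equivalent foliations, which completes the proof.
\end{proof}

\end{document}
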